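# The Freed–Neitzke dilogarithm formulas from a partition of unity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Freed and Neitzke expressed the Chern–Simons invariant of a flat $SL_2\mathbb C$-bundle on a triangulated 3-manifold, and the Chern–Simons line on a triangulated surface, in terms of dilogarithms. Their formulas need no ordering of the vertices and include all roots of unity. We deduce both theorems from one identity of differential forms and one elementary dilogarithm identity. The proof also gives a closed formula for their table of 64 constants.

## 1. Introduction

**Known results.** Dupont [D] expressed the Cheeger–Chern–Simons class by a dilogarithm, modulo torsion. Neumann [N] obtained the exact formula for $PSL_2\mathbb C$. Dupont–Zickert [DZ] and Goette–Zickert [GZ] obtained it for $SL_2\mathbb C$. Zickert [Z] and Garoufalidis–Thurston–Zickert [GTZ] treated boundary-unipotent bundles. These proofs use group homology and ordered simplices.

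The most direct earlier proof I know is Marché's [M], which also needs compatible vertex orderings. He builds a flat connection on each truncated tetrahedron, differentiates its invariant in the moduli, and fixes the constant by the five-term relation.

Freed and Neitzke removed the ordering condition and also described the Chern–Simons line of a surface. These are their two main theorems [FN, §8.2 and §7.5.5], and theirs is the only proof of them that I know. It uses three-dimensional spectral networks, spin abelian Chern–Simons theory in generalized differential cohomology, extended field theories, the companion paper [FN2], and a computer calculation.

**What is new.** We prove both theorems, in the same generality and with the same constants, by evaluating the Chern–Simons integral in one well-chosen frame. Let $s_j$ be the parallel sections attached to the vertices, and let $t_j$ be a partition of unity. Choose a section $v$ with $s_j\wedge v=e^{y_j}$ on the support of $t_j$, and use the frame
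$$\Big(\sum_j t_je^{-y_j}s_j,\ v\Big).$$
Its Chern–Simons form is $a\wedge da$, where $a=-\sum t_j\,dy_j$. Two integrations by parts leave one constant per tetrahedron, and this constant is the dilogarithm.

Beyond the definition of the invariant, the proof uses Stokes' theorem and the derivative, the jump and one special value of $\operatorname{Li}_2$. It needs no group homology, no model connections, and no variation formula for the Chern–Simons invariant. The abelianization isomorphism, which is the tool of [FN], is neither used nor reproved. Formula (6) below replaces the computer calculation. Section 7 compares it with the table in [FN] and records two sign corrections to the printed statements.

**Borrowed ideas.** The form $a\wedge da$ is the Godbillon–Vey form [GV]. The integrations by parts are an instance of the Čech–de Rham collating formula [BT, §9]. Local dilogarithmic formulas for characteristic classes go back to Gabrielov–Gelfand–Losik [GGL]; see also Goncharov [G]. Proposition 3 is a form of Abel's five-term relation, proved in the usual way by differentiating and taking a limit.

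## 2. Definitions and statements

Write $i=\sqrt{-1}$ and $\mathbf E(c)=\exp(c/2\pi i)$. The sign $\equiv$ means equality modulo $4\pi^2\mathbb Z$, which is the kernel of $\mathbf E$. Functions and sections are continuous and piecewise smooth.

### The invariants

Let $X$ be a compact oriented 3-manifold $M$ or surface $Y$, possibly with boundary. Let $V\to X$ be a flat complex vector bundle of rank two with a parallel volume form, written $\wedge$. We assume that $V$ is *boundary-reduced*: a nowhere zero parallel section $s_\partial$ of $V|_{\partial X}$ is given.

A *frame* is a pair of sections $g=(w,v)$ with $w\wedge v=1$. Its connection matrix is
$$A=\begin{pmatrix}a&a_+\\a_-&-a\end{pmatrix},\qquad a=-w\wedge\nabla v .$$
Flatness gives $da=-a_+\wedge a_-$, and therefore
$$\operatorname{tr}\big(A\wedge dA+\tfrac23A^3\big)=-\tfrac13\operatorname{tr}A^3=-2\,a\wedge a_+\wedge a_-=2\,a\wedge da .$$

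Call $g$ *admissible* if $w=e^\phi s_\partial$ on $\partial X$ for some function $\phi$. Since $SL_2\mathbb C$ is 2-connected, admissible frames exist, and on a surface any two are homotopic through admissible frames.

The Chern–Simons invariant is computed in any admissible frame:
$$\mathcal F(M)=\mathbf E\Big(\int_M a\wedge da\Big).\tag{1}$$
The Chern–Simons line $\mathcal F(Y)$ has a linear coordinate $\mathrm{ev}_g$ for each admissible frame $g$. An admissible homotopy from $g$ to $g'$ gives
$$\mathrm{ev}_{g'}=\mathbf E\Big(\int_{[0,1]\times Y}a\wedge da\Big)\,\mathrm{ev}_g .\tag{2}$$

These are the standard definitions [F, §2], normalized as in [FN, §3]. One usually requires $w=s_\partial$ on the boundary, but the factor $e^\phi$ changes nothing (compare [M, §2.3]). To see this, take a frame with $w=s_\partial$ on the boundary of $M$ or $S^1\times Y$. Apply a gauge transformation $h$ whose boundary values lie in the upper triangular group $\mathsf B$. The boundary term $\operatorname{tr}(A\wedge dh\,h^{-1})$ vanishes. The Wess–Zumino term lies in $4\pi^2\mathbb Z$, because its 3-form vanishes on $\mathsf B\simeq S^1$ and $H_3(SL_2\mathbb C)\to H_3(SL_2\mathbb C,\mathsf B)$ is onto.

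### Triangulations

A *semi-ideal triangulation* builds $X$ from truncated simplices $\{\lambda_j\le 9/10\}$, where the $\lambda_j$ are barycentric coordinates. Faces are glued affinely in pairs. Each vertex link is either a component of $\partial X$ or is filled by a ball, which we call a *cap*. Indices $j,k,l$ always refer to the corners of a cell before gluing, so self-identifications are allowed.

A *decoration* $(\epsilon,s,x)$ consists of the following data.

* Arbitrary edge orientations. We put $\epsilon_{jk}=-\epsilon_{kj}=1$ if the edge points from $j$ to $k$.
* A nonzero parallel section $s$ on each cap and each boundary component, proportional to $s_\partial$ on the latter. Parallel transport gives a section $s_j$ over a simplex for each of its corners.
* For each edge, a number $x_{jk}=x_{kj}$ with $e^{x_{jk}}=\epsilon_{jk}\,s_k\wedge s_j$.

The existence of $x$ is the genericity assumption of [FN].

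For sides $e,e'$ of an oriented triangle, put $\langle e,e'\rangle=1$ if $e$ immediately follows $e'$, and extend antisymmetrically. Thus $\langle 12,01\rangle=1$ in the triangle $012$.

### The weight of four corners

For $\eta\in\{\pm1\}^2$ put $\beta=(1-\eta_2)/2$. On the curve $\eta_1e^{-u_1}+\eta_2e^{u_2}=1$, let $z=\eta_1e^{-u_1}$. Define the integer $N$ by $u_2+\pi i\beta=\operatorname{Log}(1-z)+2\pi iN$. The four dilogarithms of [FN, §7.5.3] are
$$\ell^\eta(u_1,u_2)=\operatorname{Li}_2(z)-2\pi iN\log z-\tfrac12u_1u_2-\pi i\beta u_1\ \in\ \mathbb C/4\pi^2\mathbb Z .\tag{3}$$
Here $\operatorname{Li}_2$ and $\operatorname{Log}$ are principal branches, and the branch of $\log z$ is irrelevant. The jump $2\pi i\log z$ of $\operatorname{Li}_2$ across $(1,\infty)$ is cancelled by the jump of $N$. So $\ell^\eta$ is holomorphic, and
$$d\ell^\eta=\tfrac12(u_2\,du_1-u_1\,du_2).\tag{4}$$

Given four decorated corners $0,1,2,3$, put
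$$\begin{aligned}u_1&=x_{03}+x_{12}-x_{02}-x_{13},&\qquad \eta_1&=\epsilon_{30}\epsilon_{02}\epsilon_{21}\epsilon_{13},\\ u_2&=x_{01}+x_{23}-x_{03}-x_{12},&\eta_2&=\epsilon_{32}\epsilon_{21}\epsilon_{10}\epsilon_{03}.\end{aligned}\tag{5}$$
The Plücker relation says that $(u_1,u_2)$ lies on the curve above.

Next let $jkl$ run through the four triples $031,\,120,\,213,\,302$. Put $\delta_j=\epsilon_{jk}\epsilon_{kl}$. Put $m_j=0$ if $\epsilon_{jk}=\epsilon_{jl}$, and $m_j=\pm1$ otherwise. Choose the signs so that
$$m_0+m_2=m_1+m_3=-\beta ,$$
which is possible by the definition of $\eta_2$. With $\rho(0,\delta)=3\delta$ and $\rho(\pm1,\delta)=\pm2(3-\delta)$, set
$$n(\epsilon)=16+\frac32\Big(\beta+(m_0-m_2)(m_1-m_3)-\sum_{j=0}^3\rho(m_j,\delta_j)\Big)\pmod{24}.\tag{6}$$
Proposition 3 shows that the choice of signs does not matter. The *weight* of the four corners is
$$\Phi=e^{2\pi i\,n(\epsilon)/24}\ \mathbf E\big(\ell^\eta(u_1,u_2)\big).$$

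### The two theorems

**Theorem A.** *Let $M$ have a decorated semi-ideal triangulation. In each tetrahedron $T$, mark any pair of opposite edges. Label the corners so that the marked edges are $01,23$ and the faces $012,103,230,321$ are positively oriented in $\partial T$. Then*
$$\mathcal F(M)=\prod_T\Phi_T\ \prod_\Delta\exp\Big(\frac{2\pi i}3\langle e_1,e_2\rangle\Big).$$
*Here $\Delta$ runs over the faces, $e_1,e_2$ are the sides of $\Delta$ marked by its two adjacent tetrahedra, and $\Delta$ has the boundary orientation of the first.*

**Theorem B.** *Let $D$ be a decorated semi-ideal triangulation of $Y$ with one marked side in each triangle. Then $D$ determines a canonical nonzero element $\tau_D\in\mathcal F(Y)^*$, with the following transformation rules.*

1. *Multiply $s$ at one vertex by $e^c$, and add $c$ to $x_E$ for each end of an edge $E$ at that vertex. Then $\tau_{D'}=\tau_D$.*

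2. *Change the marked side of one triangle from $e$ to $e'$. Then $\tau_{D'}=\exp\big(\frac{2\pi i}3\langle e,e'\rangle\big)\,\tau_D$.*

*For the last two rules, let $E=01$ be the diagonal of a quadrilateral formed by positively oriented triangles $102$ and $013$.*

3. *Reverse $E$ and replace $x_E$ by $x_E-\pi i$. Then $\tau_{D'}=e^{u_1/4}\,b_{102}\,b_{013}\,\tau_D$, where, in terms of the orientations in $D$,*
$$b_{jkl}=\begin{cases}-1&\text{if }\epsilon_{jk}=\epsilon_{kl}=\epsilon_{lj},\\ \exp\big(\frac{\pi i}8\epsilon_{jk}(\epsilon_{kl}-\epsilon_{lj})\big)&\text{otherwise.}\end{cases}$$

4. *Flip $E$ to $E'=23$, with any orientation and logarithm on $E'$. Suppose $E$ is marked in both old triangles and $E'$ in both new ones. Then $\tau_{D'}=\Phi\,\tau_D$.*

## 3. The dilogarithm of a triangle

This section concerns only vectors in $\mathbb C^2$. We use the following fact.

**(C)** *If $f_1,\dots,f_r$ are pairwise non-proportional irreducible polynomials on $\mathbb C^d$, then $\{(\zeta,y):e^{y_j}=f_j(\zeta)\text{ for all }j\}$ is connected.*

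Indeed, this space covers the connected complement of the hypersurfaces $f_j=0$. A small loop around a generic point of the $j$-th hypersurface changes only $y_j$, by $2\pi i$.

For $p,p'\in\mathbb C^3$ put $\mathbf 1=(1,1,1)$ and
$$\nu(p)=p_0-\tfrac12(p_1+p_2),\qquad \mu(p)=p_1-p_2,$$
$$[p,p']=\tfrac12\det(\mathbf 1,p,p')=\tfrac12\big(\nu(p)\mu(p')-\mu(p)\nu(p')\big).$$
The surface $\Sigma=\{q\in\mathbb C^3:e^{q_0}+e^{q_1}+e^{q_2}=0\}$ is connected by (C). On it define
$$R(q)=\ell^{(-1,-1)}(q_2-q_0,\ q_1-q_2)-\tfrac{7\pi^2}{12}.$$
By (4), $dR=[q,dq]$.

We write $\zeta\to-\infty$ to mean that $\operatorname{Re}\zeta\to-\infty$ while $\operatorname{Im}\zeta$ stays bounded. If $-u_1\to-\infty$ with $N$ fixed, then $u_2+\pi i\beta=2\pi iN+O(z)$, and (3) gives
$$\ell^\eta\equiv\tfrac12u_1u_2+\pi^2N(1-\eta_1)+o(1).\tag{7}$$
For $R$ we have $u_1=-\nu-\mu/2$ and $u_2=\mu$. So if $\nu(q)\to-\infty$ and $\mu(q)\to m\pi i$ with $m=\pm1$, then $2N=m+1$ and
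$$R(q)\equiv-\tfrac12\nu(q)\mu(q)+\pi^2m+\tfrac{2\pi^2}3+o(1).\tag{8}$$

**Lemma 1.** *We have $R(q_1,q_0,q_2)\equiv-R(q)$ and $R(q_1,q_2,q_0)\equiv R(q)+\frac{4\pi^2}3$. If, modulo $\mathbb C\mathbf 1$, the vector $q'-q$ is $\pm2\pi i$ times a standard basis vector, then*
$$R(q')-R(q)\equiv[q',q]+2\pi^2 .$$

*Proof.* A transposition $\theta$ of coordinates negates $[q,dq]$, so $R+R\circ\theta$ is constant.

The transposition $(01)$ fixes the point $q_0=q_1=-\log2-\pi i$, $q_2=0$. There $R=0$, because $\operatorname{Li}_2(\frac12)=\frac{\pi^2}{12}-\frac12\log^22$. So the constant for $(01)$ is $0$.

The transposition $(12)$ fixes $\nu$ and negates $\mu$, so by (8) its constant is $\frac{4\pi^2}3$. Composing the two transpositions gives the rotation rule.

For a shift of $q_0$, the last assertion is immediate from (3). The other shifts follow by rotation. ∎

Now take three decorated corners, a vector $v$, and numbers $y_j$ with $e^{y_j}=s_j\wedge v$. Put
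$$p=(y_0+x_{12},\ y_1+x_{20},\ y_2+x_{01}),\qquad \sigma=(\epsilon_{20}\epsilon_{01},\ \epsilon_{01}\epsilon_{12},\ \epsilon_{12}\epsilon_{20}),\qquad q=p+\tfrac{\pi i}2\sigma .$$
The Plücker relation for $s_0,s_1,s_2,v$ says that $q\in\Sigma$. Define
$$\Lambda_{012}=R(q)+[p,q].$$
Permuting the corners permutes the coordinates of $p$ and $q$. Also $dq=dp$. Hence
$$d\Lambda_{012}=[p,dp],\qquad \Lambda_{102}\equiv-\Lambda_{012},\qquad \Lambda_{120}\equiv\Lambda_{012}+\tfrac{4\pi^2}3 .\tag{9}$$

**Lemma 2.**

(a) *Reversing the edge $01$ and subtracting $\pi i$ from $x_{01}$ adds $\frac{\pi i}2(p_1-p_0)+\kappa_{012}$ to $\Lambda_{012}$, where $\mathbf E(\kappa_{012})=-b_{012}$.*

(b) *Suppose $\nu=\nu(p)\to-\infty$ and $\mu=\mu(p)\to m\pi i$. Then $m$ is an integer, which is even exactly when $\epsilon_{01}=\epsilon_{02}$. If $|m|\le1$, then*
$$\Lambda_{012}\equiv-\tfrac12\nu\mu+\tfrac{2\pi^2}3+\tfrac{\pi^2}4\rho(m,\epsilon_{01}\epsilon_{12})+o(1).$$

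*Proof.* Note that $\sigma_0\sigma_1\sigma_2=1$.

(a) The new data are
$$p'=p-\pi i(0,0,1),\qquad \sigma'=(-\sigma_0,-\sigma_1,\sigma_2),\qquad q'=q-\pi i(\sigma_0,\sigma_1,1).$$
By Lemma 1, $R(q')-R(q)\equiv[q',q]+2\pi^2$ unless $\sigma_0=\sigma_1=1$. In that case the triangle is cyclically oriented, $q'-q\in\mathbb C\mathbf 1$, and the term $2\pi^2$ is absent. By bilinearity,
$$[q',q]+[p',q']-[p,q]=\tfrac{\pi i}2(p_1-p_0)+\tfrac{\pi^2}4(\sigma_0-\sigma_1).$$
Finally, $\mathbf E\big(\frac{\pi^2}4(\sigma_0-\sigma_1)\big)=\exp\big(\frac{\pi i}8\epsilon_{01}(\epsilon_{12}-\epsilon_{20})\big)$ and $\mathbf E(2\pi^2)=-1$.

(b) Put $\tilde\nu=\nu(q)$ and $\tilde\mu=\mu(q)$. There are two cases:
$$\begin{array}{lll}\sigma_0=1:&\tilde\mu=\mu,&\tilde\nu=\nu+\frac{\pi i}2(1-\sigma_1);\\ \sigma_0=-1:&\tilde\mu=\mu+\pi i\sigma_1,&\tilde\nu=\nu-\frac{\pi i}2.\end{array}$$
The equation of $\Sigma$ forces $e^{\tilde\mu}\to-1$, which gives the parity of $m$. If $|m|\le1$, then $\tilde\mu\to\pm\pi i$. Now apply (8) and substitute each case into
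$$-\tfrac12\tilde\nu\tilde\mu+[p,q]=-\tfrac12\nu\mu-\tfrac12(\tilde\nu-\nu)(\tilde\mu+\mu).$$
Apart from $\frac{2\pi^2}3$, the constant is $\pi^2m+\frac{\pi^2}2m(1-\sigma_1)$ in the first case and $\pi^2\sigma_1-\frac{\pi^2}4\sigma_1$ in the second. ∎

**Proposition 3.** *For four decorated corners, and any $v$ and $y_j$ with $e^{y_j}=s_j\wedge v$,*
$$W:=\Lambda_{012}+\Lambda_{103}+\Lambda_{230}+\Lambda_{321}\equiv\ell^\eta(u_1,u_2)-\tfrac{\pi^2}6n(\epsilon).$$
*Equivalently, $\mathbf E(W)=\Phi$.*

*Proof.* By (9), $W\equiv\sum\Lambda_{jkl}-\frac{16\pi^2}3$, where $jkl$ runs through $031,120,213,302$. The coordinates $\mu(p),\nu(p)$ of the triple $jkl$ are
$$\mu_j=y_k-y_l+x_{jl}-x_{jk},\qquad \nu_j=y_j+x_{kl}-\tfrac12(y_k+y_l+x_{jk}+x_{jl}).$$
They satisfy
$$\mu_0+\mu_2=\mu_1+\mu_3=u_2,\qquad \textstyle\sum\nu_j=-2u_1-u_2,$$
$$\nu_0-\nu_2=-\tfrac12(\mu_1-\mu_3),\qquad \nu_1-\nu_3=-\tfrac12(\mu_0-\mu_2).$$
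Writing each of the pairs $\{0,2\}$ and $\{1,3\}$ in terms of sums and differences, we obtain
$$dW=\tfrac12\sum(\nu_j\,d\mu_j-\mu_j\,d\nu_j)=\tfrac12(u_2\,du_1-u_1\,du_2),\tag{10}$$
$$-\tfrac12\sum\nu_j\mu_j=\tfrac12u_1u_2+\tfrac14u_2^2+\tfrac14(\mu_0-\mu_2)(\mu_1-\mu_3).\tag{11}$$

Fix $\epsilon$, and let the five vectors and the ten logarithms vary. The resulting space is connected by (C). By (4) and (10), $W-\ell^\eta$ is constant on it.

To find the constant, take
$$s_2=s_0+rs_1,\qquad s_3=s_1+rs_0,\qquad v=s_0+s_1,\qquad r\downarrow0 .$$
Then $x_{02},x_{13}\to-\infty$, and the other eight logarithms converge. So every $\nu_j\to-\infty$. By Lemma 2(b), $\mu_j/\pi i$ tends to an integer of the same parity as $m_j$.

Choose the branch of $x_{01}$ so that $u_2\to-\pi i\beta$. Then choose the branches of $y_2,y_3$ so that $\mu_j\to m_j\pi i$ for all $j$. Now $N=0$, so $\ell^\eta\equiv\frac12u_1u_2+o(1)$ by (7). Lemma 2(b) and (11) give
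$$W-\ell^\eta\equiv-\tfrac{8\pi^2}3-\tfrac{\pi^2}4\Big(\beta+(m_0-m_2)(m_1-m_3)-\sum\rho(m_j,\delta_j)\Big)\equiv-\tfrac{\pi^2}6n(\epsilon).\qquad ∎$$

## 4. The Chern–Simons form in an adapted frame

Fix a smooth function $\chi\ge0$ on $[0,1]$ that vanishes exactly on $[0,\frac15]$. On each truncated simplex put
$$t_j=\frac{\chi(\lambda_j)}{\sum_k\chi(\lambda_k)},\qquad K_j=\operatorname{supp}t_j=\{\lambda_j\ge\tfrac15\}.$$
Regard a cap as a cell with one corner, on which $t=1$. These functions agree on common faces. The map $t$ to the standard simplex preserves faces and collapses the truncation faces to vertices. It therefore has degree one.

A *probe* is a section $v$ of $V$ together with functions $y_j$, defined near $K_j$ and compatible with the gluings, such that
$$s_j\wedge v=e^{y_j}\quad\text{near }K_j .\tag{12}$$
The same definition applies on $[0,1]\times Y$.

**Lemma 4.** *A probe given near a closed set $C$ that contains all triple intersections of the $K_j$ extends to a global probe.*

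*Proof.* Extend the $y_j$ by multiplying them by a cutoff function equal to $1$ near $C$. Near a point outside $C$, (12) consists of at most two linear equations for $v$. They are independent because $s_j\wedge s_k\ne0$, so local solutions exist. Convex combinations of solutions are solutions. Patch them by a partition of unity, keeping the given solution near $C$. ∎

A probe determines the admissible frame $g=(w,v)$ with $w=\sum t_je^{-y_j}s_j$. Since $s_j\wedge\nabla v=d(e^{y_j})$, we have
$$a=-\sum_j t_j\,dy_j .$$

Near $K_j\cap K_k$ define
$$\gamma_{jk}=\tfrac12\big((y_j-x_{jk})\,dy_k-(y_k-x_{jk})\,dy_j\big),\qquad \gamma_{jj}=0 .$$
For a triangle $jkl$ with marked side $jk$, let $L_{jkl}$ be a complex-valued lift of $\Lambda_{jkl}$ near the convex set $K_j\cap K_k\cap K_l$. Extend $L$ to be alternating in its indices. By (9), $L$ modulo $4\pi^2$ does not depend on the order of the two ends of the marked side.

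The $x_{jk}$ are now constants. Differentiating $\gamma_{jk}$, and expanding $[p,dp]$ in (9), gives
$$d\gamma_{jk}=dy_j\wedge dy_k,\qquad dL_{jkl}=\gamma_{jk}+\gamma_{kl}+\gamma_{lj}.$$
On each cell define the 2-form
$$B=\sum_{j,k,l}L_{jkl}\,t_j\,dt_k\wedge dt_l-\sum_{j,k}t_j\,dt_k\wedge\gamma_{jk}.$$
Each term is extended by zero. The restriction of $B$ to a face involves only the data of that face, and $B$ vanishes on caps and truncation faces.

**Proposition 5.**
$$a\wedge da+dB=\sum_{j,k,l}L_{jkl}\,dt_j\wedge dt_k\wedge dt_l .\tag{13}$$
*The right side is zero on a cell with at most three corners.*

*Proof.* First,
$$a\wedge da=-\sum t_j\,dt_k\wedge dy_j\wedge dy_k=d\Big(\sum t_j\,dt_k\wedge\gamma_{jk}\Big)-\sum dt_j\wedge dt_k\wedge\gamma_{jk}.$$
Second, $\sum t_j=1$ and $\sum dt_j=0$ give
$$\sum t_j\,dt_k\wedge dt_l\wedge(\gamma_{jk}+\gamma_{kl}+\gamma_{lj})=\sum dt_k\wedge dt_l\wedge\gamma_{kl},$$
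so that
$$d\Big(\sum L_{jkl}\,t_j\,dt_k\wedge dt_l\Big)=\sum L_{jkl}\,dt_j\wedge dt_k\wedge dt_l+\sum dt_k\wedge dt_l\wedge\gamma_{kl}.$$
Adding the first and last equations gives (13). With at most three corners, the $dt_j$ span a space of dimension at most two. ∎

This proof uses no property of the $t_j$ except that they sum to $1$ and are supported in the $K_j$.

We need two observations about $B$.

**(I)** Adding a constant $c$ to $L_{012}$ on a positively oriented triangle $\Delta=012$ adds $2c\int_\Delta dt_1\wedge dt_2=c$ to $\int_\Delta B$. Hence $\int_\Delta B$ modulo $4\pi^2$ is independent of the lift. By (9), the forms for two markings $e,e'$ satisfy
$$\int_\Delta B^{e}-\int_\Delta B^{e'}\equiv\tfrac{4\pi^2}3\langle e,e'\rangle .\tag{14}$$

**(II)** Let $h_{jk}=-h_{kj}$ be functions near $K_j\cap K_k$, compatible with the gluings. Add $dh_{jk}$ to $\gamma_{jk}$, and add $h_{jk}+h_{kl}+h_{lj}$ to $L_{jkl}$. This adds $d\big(\sum h_{jk}\,t_j\,dt_k\big)$ to $B$. The primitive vanishes on $\partial Y$, so $\int_YB$ is unchanged.

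## 5. Proof of Theorem A

We first construct a probe. Trivialize $V$ on each cell by parallel transport. Choose a constant solution $(v,y_0,\dots,y_3)$ of (12) for each tetrahedron, and a constant solution $(v,y_0,y_1,y_2)$ for each face.

The space of solutions for a face $012$ is connected by (C). So, near $K_0\cap K_1\cap K_2$ in an adjacent tetrahedron, we can take $(v,y_0,y_1,y_2)$ to be a function of $\lambda_3$ alone, equal to the face's solution for $\lambda_3=0$ and to the tetrahedron's for $\lambda_3\ge\frac16$. Do this for all four faces of every tetrahedron. These definitions agree where they overlap, and Lemma 4 extends them to $M$.

On a tetrahedron $T$, substituting $dt_3=-dt_0-dt_1-dt_2$ turns the right side of (13) into
$$6\,(L_{012}+L_{103}+L_{230}+L_{321})\,dt_0\wedge dt_1\wedge dt_2 .$$
This form is supported in the convex set $K_0\cap K_1\cap K_2\cap K_3$. By Proposition 3, the sum in parentheses is a constant $W_T$ there, with $\mathbf E(W_T)=\Phi_T$. Moreover,
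$$\int_Tdt_0\wedge dt_1\wedge dt_2=\int_{012}t_0\,dt_1\wedge dt_2=\tfrac16 .$$
Stokes' theorem therefore gives
$$\int_Ta\wedge da=W_T-\int_{\partial T}B .$$

On the caps, $a\wedge da=0$. Sum over the tetrahedra. Each face occurs twice with opposite orientations, so (14) gives
$$\int_Ma\wedge da\equiv\sum_TW_T-\frac{4\pi^2}3\sum_\Delta\langle e_1,e_2\rangle .$$
Applying $\mathbf E$ proves the theorem. ∎

## 6. Proof of Theorem B

A probe on $Y$ exists: choose a constant solution of (12) near the triple intersection in each triangle, and apply Lemma 4. For any probe, with frame $g$, define
$$\tau_D=\mathbf E\Big(\int_YB\Big)\,\mathrm{ev}_g .$$

**Independence of the probe.** Near each triple intersection, a probe is a map from a convex set to a space that is connected by (C). Any two probes are therefore homotopic there. Take the homotopies to be stationary near their ends. By Lemma 4, the two probes are then the ends of a probe on $[0,1]\times Y$.

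Every cell of this product has at most three corners, so (13) gives
$$\int_{[0,1]\times Y}a\wedge da+\int_YB'-\int_YB\equiv0 .$$
By (2), the two probes give the same $\tau_D$. Interpolating linearly between two choices of $\chi$ shows in the same way that $\tau_D$ does not depend on $\chi$.

**Rule 1.** Let $c_j=c$ at the corners belonging to the given vertex, and $c_j=0$ elsewhere. Keep $v$, and replace $y_j$ by $y_j+c_j$. The frame is unchanged. Each $p$ moves by a multiple of $\mathbf 1$, so $L$ is unchanged.

The form $\gamma_{jk}$ changes by $dh_{jk}$, where $h_{jk}=\frac12(c_jy_j-c_ky_k)$. Since $h_{jk}+h_{kl}+h_{lj}=0$, observation (II) applies.

**Rule 2.** This is (14).

**Rule 3.** Keep the probe. The form $\gamma_{01}$ changes by $dh_{01}$, where $h_{01}=\frac{\pi i}2(y_1-y_0)$. Put $h=0$ on all other edges. By Lemma 2(a) and (9), whatever the markings are, $L_{013}$ and $L_{102}$ change respectively by
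$$h_{01}+\tfrac{\pi i}2(x_{03}-x_{13})+\kappa_{013},\qquad h_{10}+\tfrac{\pi i}2(x_{12}-x_{02})+\kappa_{102}.$$
By (I) and (II), $\int_YB$ changes by $\frac{\pi i}2u_1+\kappa_{013}+\kappa_{102}$. Applying $\mathbf E$ gives $e^{u_1/4}b_{102}b_{013}$.

**Rule 4.** Regard the quadrilateral $Q$ as one cell with four corners. The partitions of unity $t,t'$ of the two triangulations agree outside the interior of $Q$.

The triple intersections of the sets $K_j\cup K_j'$ in $Q$ miss $\partial Q$, so they lie in a closed disc in its interior. Choose a constant solution $(v,y_0,\dots,y_3)$ of (12) near this disc. Choose constant solutions near the triple intersections in the other triangles. Lemma 4, whose proof applies unchanged to the sets $K_j\cup K'_j$, gives a single probe for both triangulations.

On $[0,1]\times Y$, with first coordinate $r$, use this probe and the partition of unity $(1-r)t+rt'$. On $Q$ use the marked edges $01,23$. The right side of (13) vanishes outside $[0,1]\times Q$. On $[0,1]\times Q$ the $L_{jkl}$ are constant, so it equals $d\big(\sum L_{jkl}\,t_j\,dt_k\wedge dt_l\big)$, and this primitive vanishes on $[0,1]\times\partial Q$.

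The new triangles $230$ and $321$ are positively oriented. Stokes' theorem and (I) give
$$\int_{[0,1]\times Y}a\wedge da+\int_YB'-\int_YB\equiv(L_{230}+L_{321})-(L_{102}+L_{013})\equiv W .$$
By (2) and Proposition 3, $\tau_{D'}=\Phi\,\tau_D$. ∎

## 7. Comparison with the formulas printed in [FN]

This section is not used in the proofs. Section numbers refer to the arXiv version of [FN].

**The constants.** Our $b_{jkl}$ are the constants $b(\epsilon,\epsilon')$ of [FN, §7.5.2], in the normalization $p=q=1$ used in their theorem.

Formula (6) and the table in [FN, §7.5.4] are both invariant under reversing all six edges. It is therefore enough to compare them when $\epsilon_{21}=1$. Formula (6) gives the following values, where the last four columns are indexed by $(\epsilon_{02},\epsilon_{13})$. All of them agree with that table.

| $\epsilon_{30},\epsilon_{10},\epsilon_{23}$ | $m_0,m_1,m_2,m_3$ | $(+,+)$ | $(+,-)$ | $(-,+)$ | $(-,-)$ |
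|---|---|---|---|---|---|
| $+,+,+$ | $0,1,0,-1$ | $7$ | $1$ | $7$ | $1$ |
| $+,+,-$ | $0,-1,-1,0$ | $-5$ | $10$ | $10$ | $1$ |
| $+,-,+$ | $-1,0,0,-1$ | $-5$ | $10$ | $10$ | $1$ |
| $+,-,-$ | $1,0,-1,0$ | $7$ | $7$ | $1$ | $1$ |
| $-,+,+$ | $-1,-1,0,0$ | $-11$ | $-8$ | $10$ | $-11$ |
| $-,+,-$ | $1,1,-1,-1$ | $-2$ | $10$ | $10$ | $-2$ |
| $-,-,+$ | $0,0,0,0$ | $-8$ | $-8$ | $-8$ | $-8$ |
| $-,-,-$ | $0,0,-1,-1$ | $-11$ | $10$ | $-8$ | $-11$ |

**Two sign corrections.**

1. In [FN, §8.2], the arguments of the pairing should be interchanged in the formula for $u_1,u_2$ and in the cube-root factor of the theorem. Our signs are those of the worked example in [FN, §8.3]. Our cube-root factor is also the one obtained in their proof, and (5) is their definition in §7.4.

2. Rule 3 is printed in [FN] with $x_E+\pi i$. With that sign, their two tables are incompatible. For example, apply their recursion in §7.5.4 to the edge $02$, starting from the entry $(+,+,+,+,+,-)\mapsto-5$. It gives $-2$, or $4$ if the sphere has the opposite orientation, whereas the table has $10$. Theorem B shows that with $x_E-\pi i$ both tables are correct. The move $x_E\mapsto x_E+\pi i$ is the inverse of ours, so it is covered as well.

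## References

[BT] R. Bott and L. Tu, *Differential Forms in Algebraic Topology*, Springer, 1982.

[D] J. Dupont, The dilogarithm as a characteristic class for flat bundles, *J. Pure Appl. Algebra* 44 (1987), 137–164.

[DZ] J. Dupont and C. Zickert, A dilogarithmic formula for the Cheeger–Chern–Simons class, *Geom. Topol.* 10 (2006), 1347–1372.

[F] D. Freed, Classical Chern–Simons theory, I, *Adv. Math.* 113 (1995), 237–303.

[FN] D. Freed and A. Neitzke, 3d spectral networks and classical Chern–Simons theory, *Surveys in Differential Geometry* 26, 51–155; arXiv:2208.07420.

[FN2] D. Freed and A. Neitzke, The dilogarithm and abelian Chern–Simons, arXiv:2006.12565.

[G] A. Goncharov, Exponential complexes, period morphisms, and characteristic classes, arXiv:1510.07270.

[GGL] A. Gabrielov, I. Gelfand and M. Losik, Combinatorial computation of characteristic classes, *Funct. Anal. Appl.* 9 (1975).

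[GTZ] S. Garoufalidis, D. Thurston and C. Zickert, The complex volume of $SL(n,\mathbb C)$-representations of 3-manifolds, *Duke Math. J.* 164 (2015); arXiv:1111.2828.

[GV] C. Godbillon and J. Vey, Un invariant des feuilletages de codimension 1, *C. R. Acad. Sci. Paris* 273 (1971), 92–95.

[GZ] S. Goette and C. Zickert, The extended Bloch group and the Cheeger–Chern–Simons class, *Geom. Topol.* 11 (2007); arXiv:0705.0500.

[M] J. Marché, Geometric interpretation of simplicial formulas for the Chern–Simons invariant, *Algebr. Geom. Topol.* 12 (2012); arXiv:1011.3139.

[N] W. Neumann, Extended Bloch group and the Cheeger–Chern–Simons class, *Geom. Topol.* 8 (2004), 413–474.

[Z] C. Zickert, The volume and Chern–Simons invariant of a representation, *Duke Math. J.* 150 (2009); arXiv:0710.2049.
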